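\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Counting maximal solvable permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(n)$ be the number of conjugacy classes of maximal solvable subgroups of
$S_n$. These groups were classified by Jordan, and Pyber proved that
$N(n)\le 2^{17n}$. We determine the growth of $N(n)$. We show that
$\log N(n)\sim Cn^{\alpha}$, where the exponent satisfies $3/5<\alpha<2/3$ and
is given by a Dirichlet series counting primitive groups. The circle method
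yields a complete asymptotic expansion for $N(n)$ itself. We also prove that
$N(n)\le 2^{4n^{2/3}}$ for every $n$.
\end{abstract}

\section{Introduction and Preliminaries}

A subgroup of $S_n$ is \emph{maximal solvable} if it is solvable and lies in no
larger solvable subgroup. Let $N(n)$ denote the number of conjugacy classes of
such subgroups, with $N(0)=1$. A separable equation of degree $n$ over
$\mathbb Q$ is solvable by radicals exactly when its Galois group lies in one of
these groups. Thus $N(n)$ counts the most general types of solvable equation of
degree $n$. In this paper we find an asymptotic formula for $N(n)$.

The study of these groups goes back to Jordan's treatise of 1870 \cite{J}, which
constructs them recursively. Suprunenko \cite{S} developed the structure theory
of the linear groups that occur, and Korhonen \cite{Ko} has given a modern
treatment of the whole classification. Naughton and Pfeiffer \cite{NP} computed
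\begin{equation}\label{values}
N(1),\dots,N(13)=1,1,1,1,3,4,5,6,9,12,14,17,24.
\end{equation}
In 1993, as a step in his enumeration of finite groups, Pyber \cite{P} proved that
\[
N(n)\le 2^{17n};
\]
see also the account in \cite{BNV}. This bound remains in use, for example in the
recent work of Xia and Zheng \cite{XZ}. To our knowledge, no subexponential bound
has appeared, and the order of magnitude of $\log N(n)$ has remained open.

We treat $N(n)$ as a partition function whose parts are the transitive
constituents of the group. The classical theorems of Meinardus \cite{M} and of
Roth and Szekeres \cite{RS} do not apply to it, because certain pairs of parts
exclude one another. These exclusions form a forest, and the factors of the
generating function count independent sets in an infinite tree. Lemma~\ref{sector}
gives a zero-free region for these factors. We also need to know how many parts of
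each size are available. This rests on Lemma~\ref{primitive}, an explicit estimate
for the number of primitive groups. The classification of finite simple groups is
not used.

Some notation is needed to state the results. For $q\ge2$, let $P(q)$ be the
number of conjugacy classes of primitive maximal solvable subgroups of $S_q$.
Primitive solvable groups are affine. Hence $P(q)=0$ unless $q=p^d$ is a prime
power, in which case $P(q)\ge1$ is the number of classes of irreducible maximal
solvable subgroups of $\GL_d(p)$. In particular $P(p)=1$. Put
\[
L(s):=\sum_{q\ge3}\frac{P(q)}{q^{s}},\qquad E(s):=(1+2^{-s})L(s).
\]
We shall see that these series converge for $\Re s>1$. Let $\rho>1$ be the unique
real solution of $E(\rho)=1$, and set
\[
\alpha:=\frac{\rho}{\rho+1}.
\]

Let $\mathcal T$ be the tree whose vertices are the finite words in the symbols
$2$ and $3$ with no two consecutive $2$'s. The empty word is included, and each
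nonempty word is joined to the word obtained by deleting its last symbol. Write
$|v|$ for the product of the symbols of $v$. Define
\[
Z(z):=\sum_{I}z^{\sum_{v\in I}|v|}=1+z+z^2+z^3+z^5+2z^6+2z^7+z^8+\cdots,
\]
where $I$ runs over the finite sets of pairwise nonadjacent vertices. With
$\varphi(x):=\log Z(e^{-x})$, put
\[
A:=\frac{1-3^{-\rho}-6^{-\rho}}{|E'(\rho)|}\int_0^\infty\varphi(u)u^{\rho-1}\,du,
\qquad C:=\Big(1+\frac1\rho\Big)(A\rho)^{1/(\rho+1)}.
\]

\begin{theorem}\label{thm1}
We have $3/5<\alpha<2/3$, and
\[
\log N(n)\sim Cn^{\alpha}\qquad\text{as } n\to\infty.
\]
Moreover, $N(n)\le 2^{4n^{2/3}}$ for every $n\ge1$.
\end{theorem}

The formula for $N(n)$ itself involves parameters defined implicitly by $n$.
Define $a(m)$ and $\Phi$ by
\begin{equation}\label{D}
D(s):=\sum_{m\ge1}\frac{a(m)}{m^s}=\frac{1-3^{-s}-6^{-s}}{1-E(s)},
\qquad \Phi(x):=\sum_{m\ge1}a(m)\varphi(mx).
\end{equation}
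Let $x=x(n)>0$, $Y$ and $\lambda_j$ be given by
\begin{equation}\label{saddle}
n=-\Phi'(x),\qquad Y:=x^2\Phi''(x),\qquad
\lambda_j:=\frac{(-x)^j\Phi^{(j)}(x)}{Y}\quad(j\ge3).
\end{equation}
Lemma~\ref{Phi} will show that, as $n\to\infty$,
\begin{equation}\label{sizes}
x\sim(A\rho/n)^{1/(\rho+1)},\qquad Y\asymp x^{-\rho}\asymp n^\alpha,\qquad
\lambda_j\to(\rho+2)\cdots(\rho+j-1).
\end{equation}

\begin{theorem}\label{thm2}
For every fixed integer $J\ge1$,
\[
N(n)=\frac{x\exp\big(\Phi(x)+nx\big)}{\sqrt{2\pi Y}}
\Bigg(1+\sum_{j=1}^{J-1}w_jY^{-j}+O_J(Y^{-J})\Bigg)
\]
as $n\to\infty$. Here $w_j$ is a fixed polynomial in
$\lambda_3,\dots,\lambda_{2j+2}$, and $w_1=\lambda_4/8-5\lambda_3^2/24$.
Furthermore,
\[
\frac{N(n+1)}{N(n)}-1\sim\Big(\frac{A\rho}{n}\Big)^{1/(\rho+1)}.
\]
In particular, $N(n)$ is eventually strictly increasing.
\end{theorem}

For ordinary partitions the saddle point can be eliminated, which gives the
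formula of Hardy and Ramanujan. No formula of that shape holds for $N(n)$.

\begin{theorem}\label{thm3}
There is no finite list of real numbers $c_j,\beta_j$ such that
\[
\log N(n)=\sum_j c_jn^{\beta_j}+O(\log n)\qquad\text{as } n\to\infty.
\]
\end{theorem}

\section{Auxiliary lemmas}

\subsection{The generating function}
Call a conjugacy class of primitive maximal solvable groups of degree at least
$2$ a \emph{letter}. The letters of degrees $2,3,4$ are $S_2,S_3,S_4$. To a word
$w=U_1\cdots U_k$ in the letters we attach the transitive group
\[
G_w:=U_1\wr U_2\wr\cdots\wr U_k .
\]
Its degree $|w|$ is the product of the degrees of the $U_i$. The empty word gives
the trivial group on one point.

If $k\ge1$, then $G_w$ preserves a system of \emph{bottom blocks} of size
$|U_1|$, and it permutes these blocks as $G_{U_2\cdots U_k}$. The stabiliser of a
bottom block induces $U_1$ on it. Also, $G_w$ contains a copy of $U_1$ that acts
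on this block and fixes all other points.

A word is \emph{reduced} if no two consecutive letters equal $S_2$. A finite set
$\W$ of reduced words is \emph{admissible} if it contains no pair $\{w,wS_2\}$ or
$\{w,wS_3\}$. We let $G_\W:=\prod_{w\in\W}G_w$ act on the disjoint union of the
underlying sets. The next lemma is Jordan's reduction to primitive groups
\cite{J,Ko}. We include a proof, since we need its exact form.

\begin{lemma}\label{jordan}
The map $\W\mapsto G_\W$ is a bijection from the admissible sets with
$\sum_{w\in\W}|w|=n$ to the conjugacy classes of maximal solvable subgroups of
$S_n$.
\end{lemma}

\begin{proof}
A maximal solvable group is the direct product of its transitive constituents.
Each constituent embeds in an iterated wreath product of primitive solvable
groups, and so by maximality it is some $G_w$. The proper inclusions
\[
S_2\wr S_2<S_4,\qquad H\times(H\wr S_j)<H\wr S_{j+1}\quad(j=1,2,3)
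\]
show that these words are reduced, are distinct, and form an admissible set.

It remains to prove that if $\W$ and $\mathcal U$ are admissible and $G_\W$ is
conjugate to a subgroup of $G_{\mathcal U}$, then $\W=\mathcal U$. This gives
both the maximality of $G_\W$ and injectivity. Treating the orbits of
$G_{\mathcal U}$ separately, we may suppose that $G_\W\le G_u$ for a single
reduced word $u$.

We begin with an observation. Suppose a transitive group has a subgroup $V$ that
is primitive on a set $\Gamma$ with $|\Gamma|\ge2$ and fixes all other points.
Then $\Gamma$ lies inside one block of any block system with blocks of size at
least $2$. Otherwise, by primitivity, each block meets $\Gamma$ at most once. A
block meeting $\Gamma$ then contains a fixed point of $V$. It is therefore
$V$-invariant and contains $\Gamma$, which is absurd. It follows by induction that
every block of $G_{U_1\cdots U_k}$ has size $|U_1\cdots U_j|$ for some $j\ge0$.

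We now induct on the length of $u$, the empty word being trivial. Let $U$ be the
first letter of $u$, and let $\Delta$ be a bottom block of $G_u$, of size
$q=p^d$. The group $G_\W$ has at most one fixed point. By the observation,
$\Delta$ is a union of bottom blocks of factors of $G_\W$, possibly together with
that fixed point. The group $U$ acts on $\Delta$ by affine maps, so each of its
nonidentity elements moves at least $q/2$ points. Hence, if $\Delta$ is not a
single bottom block of a factor, one of two cases occurs.

\emph{Case 1: $\Delta$ is the union of two bottom blocks $\Gamma,\Gamma'$ of size
$q/2$.} The letters on $\Gamma$ and $\Gamma'$ then act regularly. A regular
primitive group has prime order, and it is maximal solvable only if it is $S_2$.
So $q=4$. If $\Gamma$ and $\Gamma'$ belong to the same factor $G_w$, then $G_w$
has a block of size $4$, and $w$ begins with $S_2S_2$. Otherwise the factor that
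moves $\Gamma$ fixes $\Gamma'$ pointwise. It therefore preserves $\Delta$, and its
orbit is $\Gamma$. The same holds for $\Gamma'$, so two factors have the word
$S_2$. Both alternatives are excluded.

\emph{Case 2: $\Delta$ is the union of a bottom block $\Gamma$ and the fixed
point.} As before, $\Gamma$ is a whole orbit of $G_\W$. So $\W$ contains the empty
word and a word consisting of one letter $V$. Take the fixed point as the origin of
$\Delta$. Then $V\le\GL_d(p)$ is primitive on the nonzero vectors. Punctured lines
are blocks, so $d=1$ or $p=2$.

If $d=1$, then $V$ is abelian, hence regular, and $V=S_2$. If $p=2$, then $V$ is a
maximal solvable affine group of odd degree. It contains the map $-1$ of its own
affine space, an involution with exactly one fixed point in $\Gamma$. An
involution in $\GL_d(2)$ fixes at least $2^{d/2}$ vectors, so $d=2$ and $V=S_3$.
Either outcome contradicts admissibility.

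Thus $G_\W$ has no fixed point and has the same bottom blocks as $G_u$. Since
letters are maximal solvable, every word in $\W$ begins with $U$. Deleting this
letter preserves admissibility. The induction hypothesis, applied to the action on
the bottom blocks, gives $\W=\{u\}$.
\end{proof}

Let $t(m)$ be the number of classes of transitive maximal solvable subgroups of
$S_m$. By Lemma~\ref{jordan}, it is the number of reduced words of degree $m$. A
reduced word is a string of letters other than $S_2$, with an optional $S_2$ at
the start and after each of them. Hence, as formal Dirichlet series,
\begin{equation}\label{T}
T(s):=\sum_{m\ge1}\frac{t(m)}{m^s}=\frac{1+2^{-s}}{1-E(s)}.
\end{equation}

\begin{lemma}\label{product}
The $a(m)$ are nonnegative integers, $a(m)\ge1$ for $m\ge7$, and
\begin{equation}\label{Psi}
\Psi(z):=\sum_{n\ge0}N(n)z^n=\prod_{m\ge1}Z(z^m)^{a(m)}.
\end{equation}
\end{lemma}

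\begin{proof}
Call a reduced word a \emph{root} if it is empty or its last letter has degree at
least $4$. The Dirichlet series counting roots is
\[
1+T(s)\big(L(s)-3^{-s}\big)=D(s),
\]
so there are $a(m)$ roots of degree $m$. An integer $m\ge7$ has a prime power
divisor $q\ge4$, and then $a(m)\ge t(m/q)\ge1$.

Every reduced word is uniquely a root followed by a reduced word in $S_2$ and
$S_3$. The graph of forbidden pairs is therefore a disjoint union of copies of
$\mathcal T$, one for each root. In the copy attached to a root of degree $m$, the
vertex $v$ has degree $m|v|$ as a word. Now \eqref{Psi} follows from
Lemma~\ref{jordan}.
\end{proof}

Since $P(q)=1$ for all prime powers $q\le13$, one can expand \eqref{Psi} by hand
as far as $z^{13}$. The result agrees with \eqref{values}.

\subsection{Bounds for the number of primitive groups}
We use two classical facts about solvable linear groups \cite{S}. For the second,
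see \cite[\S\S19--20]{S} or the summary in \cite[Theorem~3.1]{B}.
\begin{itemize}
\item[(S1)] An irreducible maximal solvable subgroup of $\GL_d(p)$ is conjugate to
$H\wr G$. Here $H$ is a primitive maximal solvable subgroup of $\GL_e(p)$, the
group $G$ is transitive and maximal solvable in $S_k$, and $d=ek$.
\item[(S2)] Let $H$ be a primitive maximal solvable subgroup of $\GL_e(p)$. There
are a subfield $K$ of the matrix algebra, with $|K|^\mu=p^e$, and normal subgroups
$K^\times\le F$ of $H$, with the following properties. The group $F$ lies in
$\GL_\mu(K)$ and spans $M_\mu(K)$. Every prime divisor $r$ of $\mu$ divides
$|K|-1$. Finally,
\[
F/K^\times\cong\prod_{r^l\,\|\,\mu}\F_r^{2l}.
\]
\end{itemize}
Let $c(m,r)$ be the number of classes of maximal solvable subgroups of
$\GL_m(r)$. By considering a composition series, one sees that such a subgroup is
a full block triangular group with irreducible maximal solvable diagonal blocks.
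Hence
\begin{equation}\label{c}
c(m,r)\le\sum_{k\ge1}\ \sum_{\substack{m_1+\cdots+m_k=m\\ m_i\ge1}}
P(r^{m_1})\cdots P(r^{m_k}).
\end{equation}

\begin{lemma}\label{linear}
The number of classes of groups $H$ in {\rm(S2)} with given $|K|$ and $\mu$ is at
most
\[
B(\mu):=\prod_{r^l\,\|\,\mu}r^{l(2l+1)}c(2l,r).
\]
If $|K|=3$ and $\mu=2,4,8$, it is at most $2,20,646$ respectively.
\end{lemma}

\begin{proof}
After conjugation we may fix $K$. For each $r^l\,\|\,\mu$, fix representatives for
the classes of maximal solvable subgroups of $\GL_{2l}(r)$. Choose a basis of the
$r$-part of $F/K^\times$ in which $H$ acts through one of these representatives,
say $M_r$. Lift the basis to elements $f_{r,1},\dots,f_{r,2l}$ of $F$.

Lifts belonging to different primes commute, and each $[f_{r,i},f_{r,j}]$ is an
$r$th root of unity in $K$. After rescaling, each $f_{r,i}^r$ lies in a fixed set
of $r$ representatives for $K^\times/(K^\times)^r$. Since
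$\binom{2l}{2}+2l=l(2l+1)$, there are at most $B(\mu)$ choices for the groups
$M_r$, the commutators and the powers.

Suppose $H$ and $H'$ give the same choices. The $\mu^2$ ordered monomials in the
$f_{r,i}$, with exponents less than $r$, form a basis of $M_\mu(K)$. The choices
determine its multiplication table. By the Skolem--Noether theorem, we may
conjugate $H'$ by an element of $\GL_\mu(K)$ so that $f'_{r,i}=f_{r,i}$.

Both groups now lie in the group $\widetilde H$ of all elements of $\GL_e(p)$ that
normalise $K^\times$ and $F$ and act on $F/K^\times$ through $\prod_rM_r$. The
kernel of $\widetilde H\to\operatorname{Aut}(K)\times\prod_rM_r$ maps to
$\operatorname{Hom}(F/K^\times,K^\times)$ by taking commutators, and this second
map has kernel $K^\times$. So $\widetilde H$ is solvable, and
$H=\widetilde H=H'$.

If $|K|=3$ and $\mu=2^l\ge2$, then $F$ is one of the two extraspecial groups of
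order $2^{2l+1}$. As above, every isomorphism between two such subgroups is
induced by conjugation. Hence the normaliser of $F$, taken modulo $F$, is
$\operatorname{Out}(F)\cong O^\pm_{2l}(2)$, and $H/F$ is a maximal solvable
subgroup of it. The groups $O_2^\pm(2)$ and $O_4^+(2)$ are solvable. The groups
\[
O_4^-(2)\cong S_5,\qquad O_6^+(2)\cong S_8,\qquad O_6^-(2)\cong W(E_6)
\]
have $19$, $296$ and $350$ conjugacy classes of subgroups in all \cite{NP,EJ}.
This proves the last assertion.
\end{proof}

Bounds for $P(p^d)$ obtained from Suprunenko's theory already play a role in
\cite{P}. We need a version with explicit constants.

\begin{lemma}\label{primitive}
We have $L(2)\le3/5$, and $P(q)\ll_\varepsilon q^\varepsilon$ for every
$\varepsilon>0$. The number $\rho$ is well defined, and $3/2<\rho<2$.
\end{lemma}

\begin{proof}
Let $b(p^e)$ be the number of classes of primitive maximal solvable subgroups of
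$\GL_e(p)$. If $p^e=2$ and $k>1$, the group in (S1) consists of permutation
matrices and is reducible. Thus
\begin{equation}\label{Pb}
P(q)\le\sum_{Q^k=q,\ Q\ge3}b(Q)\,t(k)\qquad(q\ge3).
\end{equation}

We first record some small values. We have $t(k)=1$ for $k\le4$. Since $\GL_2(2)$
and $\GL_2(3)$ are solvable, $B(1)=1$, $B(2)=8$ and $B(3)=27$. If $p=2$ and
$e\le8$, then (S2) allows $\mu>1$ only for $|K|=4$ and $\mu=3$. So \eqref{Pb}
bounds $P(2),P(4),\dots,P(2^8)$ by $1,1,1,2,1,30,1,3$. Then \eqref{c} gives
\[
c(4,2)\le9,\qquad c(6,2)\le66,\qquad c(8,2)\le304.
\]

We prove by induction on the integer $M\ge2$ that
$\sum_{3\le q\le M}P(q)q^{-2}\le3/5$. The sum is empty for $M=2$. For $M\ge3$, the
induction hypothesis gives
\[
\sum_{2\le q<M}P(q)q^{-2}<1.
\]
By induction on $k$, there are then at most $k^2$ words of any degree $k<M$,
reduced or not. The right side of \eqref{c} counts the words of degree $r^m$.
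Therefore
\begin{equation}\label{boot}
t(k)\le k^2\quad(k<M),\qquad c(m,r)\le r^{2m}\quad(r^m<M).
\end{equation}
These ranges cover every term needed for $q\le M$, because $3^k\le M$ in
\eqref{Pb}, and $\mu^2<3^\mu\le M$ whenever $\mu\ge2$. Since
\[
1+\frac19+\frac1{81}+\sum_{k\ge4}k^29^{1-k}<1.15,
\]
we obtain
\[
\sum_{3\le q\le M}\frac{P(q)}{q^2}\le1.15\sum_{3\le Q\le M}\frac{b(Q)}{Q^2}
\le1.15\sum_{\mu\ge1}\Sigma_\mu,
\]
where $\Sigma_\mu$ is the contribution of the groups with parameter $\mu$.

Put $\omega(j):=\sum_{k\ge5,\ k\text{ odd}}k^{-j}$. Lemma~\ref{linear} gives
\begin{align*}
\Sigma_1&\le\textstyle\sum_{k\ge3}k^{-2}<0.395, &
\Sigma_4&\le20\cdot3^{-8}+9\cdot2^{10}\omega(8)<0.029,\\
\Sigma_2&\le2\cdot3^{-4}+8\,\omega(4)<0.044, &
\Sigma_8&\le646\cdot3^{-16}+66\cdot2^{21}\omega(16)<0.001,\\
\Sigma_3&\le\textstyle27\sum_{k\ge4}k^{-6}<0.010, &
\Sigma_{16}&\le304\cdot2^{36}\big(3^{-32}+\omega(32)\big)<0.012.
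\end{align*}
For any other $\mu$, let $g$ be the product of its distinct prime divisors, and
let $h$ be the largest exponent in its factorisation. Then $|K|\ge g+1$, and
\eqref{boot} yields
\[
\Sigma_\mu\le g^{2h^2+5h}\sum_{k\ge g+1}k^{-2\mu}\le2g^{2h^2+5h}(g+1)^{-2\mu}.
\]
The values $\mu=5,6,7,9$ contribute less than $0.015$ in total. The values
$\mu=2^h$ with $h\ge5$ contribute less than $10^{-7}$. Every remaining $\mu$ is at
least $10$ and is not a power of $2$. It satisfies $g\ge3$ and
$\mu\ge3\cdot2^h$, so $2h^2+5h\le3\mu/2$ and $\Sigma_\mu\le2^{1-\mu}$. These values
contribute less than $0.004$. Altogether $\sum_\mu\Sigma_\mu<0.511$. As
$1.15\cdot0.511<3/5$, the induction is complete.

Now \eqref{boot} holds for all $M$, so $B(\mu)\le\mu^{5+2\log_2\mu}$. By
\eqref{Pb},
\[
P(p^d)\le\exp\big(O(\log^22d)\big)\ll_\varepsilon p^{\varepsilon d}.
\]
Thus $E(s)$ converges for $\Re s>1$, and it decreases from $\infty$ to $0$ on
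$(1,\infty)$. Since $E(2)\le3/4$, we have $\rho<2$. Finally, $P(q)\ge1$ for prime
powers $q$, so the values of $\sum_pp^{-3k/2}$ for $1\le k\le5$ give
\[
L(3/2)>0.8495+0.1747+0.0522+0.0170+0.0057-2^{-3/2}>0.745.
\]
Hence $E(3/2)>1.353\cdot0.745>1$, and $\rho>3/2$.
\end{proof}

\subsection{A zero-free sector}
Let
\[
\mathcal S:=\{\tau=x+iy:\ x>0,\ |y|<x/24\}.
\]
We use the standard recursion for occupation ratios on a tree. Finding an
invariant region for this recursion is a familiar way to exclude zeros of
independence polynomials; see, for example, Peters and Regts \cite{PR}.

\begin{lemma}\label{sector}
The function $\varphi$ extends holomorphically to $\mathcal S$, where it satisfies
\[
\varphi(x+iy)\ll x^{-1/2}e^{-x/2}.
\]
\end{lemma}

\begin{proof}
Since $3^{-1/2}+6^{-1/2}<1$, we have
\[
\sum_{v\in\mathcal T}|v|^{-1/2}=\frac{1+2^{-1/2}}{1-3^{-1/2}-6^{-1/2}}<\infty.
\]
Consequently
\begin{equation}\label{vertexsum}
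\sum_{v\in\mathcal T}e^{-|v|x}\ll x^{-1/2}e^{-x/2}.
\end{equation}

Let $\mathcal T_k$ be the subtree of words of length at most $k$, and let $Z_k$ be
the corresponding polynomial. Fix $\tau=x+iy\in\mathcal S$. Starting from the
leaves of $\mathcal T_k$, define
\[
R_v:=e^{-|v|\tau}\prod_{u\text{ child of }v}(1+R_u)^{-1}.
\]
Split the independent sets of the subtree rooted at $v$ according to whether they
contain $v$. The ratio of the two weighted counts is $R_v$. Hence
\[
Z_k(e^{-\tau})=\prod_{v\in\mathcal T_k}(1+R_v),
\]
provided that no factor vanishes.

Put $\theta_v=3/4$ if $v$ ends in $2$, and $\theta_v=1$ otherwise. We claim that
\begin{equation}\label{invariant}
|R_v|\le\min(1,2e^{-|v|x}),\qquad\text{and}\qquad
|\arg R_v|\le\theta_v\ \text{ if }|v|x<3.
\end{equation}
Suppose this holds at a vertex $u$. If $|u|x\ge3$, then $|R_u|<0.1$. If $|u|x<3$,
then $\Re R_u\ge0$, so $|1+R_u|\ge1$; moreover, $|R_u|\le1$ gives
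$|\arg(1+R_u)|\le\frac12|\arg R_u|$. In both cases,
\begin{equation}\label{conseq}
|1+\eta R_u|\ge0.9\quad(0\le\eta\le1),\qquad|\arg(1+R_u)|\le\theta_u/2.
\end{equation}

Now assume \eqref{invariant} for the children of $v$. Then
$|R_v|\le0.9^{-2}e^{-|v|x}\le2e^{-|v|x}$, which is less than $1$ if $|v|x\ge1$. If
$|v|x<1$, each child $u$ has $|u|x<3$, and again $|R_v|\le1$. Finally, let
$|v|x<3$, so that $|v||y|<1/8$. If $v$ ends in $2$, its only possible child ends
in $3$, and $|\arg R_v|\le\frac18+\frac12<\frac34$. Otherwise
$|\arg R_v|\le\frac18+\frac12+\frac38=1$. This proves the claim.

By \eqref{invariant} and \eqref{conseq}, the sum
$\sum_{v\in\mathcal T_k}\log(1+R_v)$ of principal logarithms is holomorphic in
$\mathcal S$. Its modulus is at most $3\sum_ve^{-|v|x}$. On the positive real axis
it tends to $\varphi$ as $k\to\infty$. The lemma follows from Vitali's theorem and
\eqref{vertexsum}.
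\end{proof}

\subsection{Asymptotics for $\Phi$}
Counting roots is a weighted version of Kalm\'ar's problem on ordered
factorisations \cite{Ka}, and the usual Tauberian argument applies.

\begin{lemma}\label{Phi}
Put $\kappa:=(1-3^{-\rho}-6^{-\rho})/|E'(\rho)|$. Then
\begin{equation}\label{count}
\mathcal A(u):=\sum_{m\le u}a(m)\sim\frac{\kappa}{\rho}u^\rho\qquad(u\to\infty).
\end{equation}
The function $\Phi$ is holomorphic in $\mathcal S$, where
$e^{\Phi(\tau)}=\Psi(e^{-\tau})$ and $\Phi(\tau)\ll|\tau|^{-\rho}$. For each fixed
$j\ge0$,
\begin{equation}\label{derivs}
(-1)^j\Phi^{(j)}(x)\sim A\,\frac{\Gamma(\rho+j)}{\Gamma(\rho)}\,x^{-\rho-j}
\qquad(x\to0^+).
\end{equation}
\end{lemma}

\begin{proof}
The series $E$ has nonnegative coefficients. So $|E(s)|<1$ for $\Re s>\rho$, and
$D(s)$ converges there. If $E(\rho+i\gamma)=1$, then $3^{i\gamma}=5^{i\gamma}=1$,
which forces $\gamma=0$. Thus $D$ is holomorphic near every point of the line
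$\Re s=\rho$, apart from a simple pole at $\rho$ with residue $\kappa$. The
Wiener--Ikehara theorem \cite[\S8.3]{MV} gives \eqref{count}.

In particular $\mathcal A(u)\ll u^\rho$ for all $u>0$. By Lemma~\ref{sector} and
partial summation, the series for $\Phi$ converges locally uniformly in
$\mathcal S$ and is $O(|\tau|^{-\rho})$. By \eqref{Psi}, it is a logarithm of
$\Psi(e^{-\tau})$. Since $\varphi$ decreases to $0$ on the positive axis,
dominated convergence gives
\[
x^\rho\Phi(x)=\int_0^\infty x^\rho\mathcal A(u/x)\big(-\varphi'(u)\big)\,du
\longrightarrow\frac\kappa\rho\int_0^\infty u^\rho\big(-\varphi'(u)\big)\,du=A.
\]
By Vitali's theorem, $x^\rho\Phi(x\tau)\to A\tau^{-\rho}$ locally uniformly in
$\mathcal S$. Differentiating at $\tau=1$ proves \eqref{derivs}.
\end{proof}

The quantities $-\Phi'(x)$ and $\Phi''(x)$ are the mean and variance of the
distribution with weights proportional to $N(n)e^{-nx}$. Hence $-\Phi'$ decreases
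strictly from $\infty$ to $0$, and \eqref{saddle} determines $x$ uniquely. The
estimates \eqref{sizes} follow from \eqref{derivs}.

\section{Proof of Main Theorems}

Let $x$ be as in \eqref{saddle}. Cauchy's formula reads
\begin{equation}\label{cauchy}
N(n)=\frac{e^{\Phi(x)+nx}}{2\pi}\int_{-\pi}^{\pi}\chi(\theta)\,d\theta,\qquad
\chi(\theta):=\frac{\Psi(e^{-x+i\theta})}{\Psi(e^{-x})}e^{-in\theta}.
\end{equation}
As in \cite{M,RS}, a single arc around $\theta=0$ supplies the whole expansion.
The next lemma controls the rest of the circle.

\begin{lemma}\label{minor}
There is a constant $c>0$ such that, for all large $n$,
\[
|\chi(\theta)|\le
\begin{cases}
\exp(-cY\theta^2/x^2)&\text{if }|\theta|\le3x,\\
\exp(-c/x)&\text{if }3x\le|\theta|\le\pi.
\end{cases}
\]
\end{lemma}

\begin{proof}
The series $Z(z)$ begins with $1+z$ and has nonnegative coefficients. So,
uniformly for $e^{-2}\le z\le e^{-1}$ and real $\psi$,
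\[
|Z(ze^{i\psi})|\le Z(z)-\big(1+z-|1+ze^{i\psi}|\big)
\le Z(z)\exp\big(-c_0\sin^2(\psi/2)\big)
\]
with an absolute constant $c_0>0$. Apply this to the factors of \eqref{Psi} with
$1/x<m\le2/x$, and use the triangle inequality for the others. We obtain
\[
|\chi(\theta)|\le\exp\Big(-c_0\sum_{1/x<m\le2/x}a(m)\sin^2(m\theta/2)\Big).
\]

If $|\theta|\le3x$, then $|m\theta/2|\le3<\pi$, so
$\sin^2(m\theta/2)\gg\theta^2/x^2$. By \eqref{count}, the $a(m)$ in this range
have sum $\asymp x^{-\rho}\asymp Y$. This proves the first bound.

If $3x\le|\theta|\le\pi$, we use $a(m)\ge1$. Summing a geometric series gives
\[
\sum_{1/x<m\le2/x}\sin^2(m\theta/2)
\ge\frac12\Big(\frac1x-1-\frac1{\sin(3x/2)}\Big)\gg\frac1x,
\]
which proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\theta=xuY^{-1/2}$ in \eqref{cauchy}. By Lemma~\ref{minor} and
\eqref{sizes}, the range $|u|>Y^{1/10}$ contributes $O_J(Y^{-J})$ to the integral
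with respect to $u$. In the remaining range, Taylor's theorem and \eqref{saddle}
give
\[
\chi(\theta)=\exp\big(-u^2/2+h_u(Y^{-1/2})\big),\qquad
h_u(\epsilon):=\sum_{j\ge3}\frac{\lambda_j}{j!}(iu)^j\epsilon^{j-2}.
\]

The disc $|\tau-x|\le x/30$ lies in $\mathcal S$, and $\Phi\ll Y$ on it. Hence
$\lambda_j\ll j!\,30^j$, uniformly in $j$ and $n$. It follows that $h_u$ is
holomorphic and uniformly bounded on the disc
$|\epsilon|\le\frac1{60}(1+|u|)^{-3}$. For large $n$, the number $Y^{-1/2}$ is
less than half this radius. Cauchy's estimates therefore give
\[
\exp\big(h_u(Y^{-1/2})\big)=\sum_{k=0}^{2J-1}p_k(u)Y^{-k/2}
+O_J\big((1+|u|)^{6J}Y^{-J}\big).
\]
Here $p_k$ is a fixed polynomial in $iu$ and $\lambda_3,\dots,\lambda_{k+2}$. As a
function of $u$ it has the parity of $k$, and
\[
p_0=1,\qquad p_2=\frac{\lambda_4u^4}{24}-\frac{\lambda_3^2u^6}{72}.
\]
Multiply by $e^{-u^2/2}$ and integrate. Extending the range to $\mathbb R$ costs
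$O_J(Y^{-J})$, and the terms with $k$ odd vanish. This proves the expansion, with
\[
w_j=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}p_{2j}(u)e^{-u^2/2}\,du.
\]

For the ratio, we compute $N(n+1)$ on the same circle. Then $N(n+1)-N(n)$ is given
by \eqref{cauchy} with the extra factor
\[
e^{x-i\theta}-1=x+O(x^2+|\theta|)
\]
in the integrand. By Lemma~\ref{minor} and the expansion just proved,
\[
N(n+1)-N(n)=xN(n)\big(1+O(x+Y^{-1/2})\big).
\]
Now apply \eqref{sizes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The bounds for $\alpha$ follow from Lemma~\ref{primitive}. By Theorem~\ref{thm2}
and \eqref{derivs},
\[
\log N(n)=\Phi(x)+nx+O(\log n)\sim(1+\rho)Ax^{-\rho}\sim Cn^\alpha.
\]

For the uniform bound, \eqref{T} and Lemma~\ref{primitive} give $T(2)\le5$. The
words in an admissible set are distinct, so for every $\xi>0$,
\[
N(n)e^{-n\xi}\le\prod_{m\ge1}(1+e^{-m\xi})^{t(m)}.
\]
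Since $e^{-m\xi}\le4(em\xi)^{-2}$, we deduce that
$\log N(n)\le n\xi+20e^{-2}\xi^{-2}$. The choice $\xi=2n^{-1/3}$ gives
\[
\log N(n)\le(2+5e^{-2})n^{2/3}<(4\log2)\,n^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose such a formula exists. By Theorem~\ref{thm1}, we can write it as
\[
\log N(n)=g(n)+O(\log n),\qquad g(y)=Cy^\alpha+\sum_jc_jy^{\beta_j},\quad
0<\beta_j<\alpha.
\]
Let $x\to0^+$ be a free variable. By the uniform bound in Theorem~\ref{thm1}, the
terms of $\Psi(e^{-x})$ with $n>x^{-4}$ have sum $O(1)$. The function $g(y)-xy$ is
largest at a point $y\asymp x^{-\rho-1}$, and $g'$ is bounded on $[1,\infty)$.
Comparing the sum with its largest term, we find that
\[
\Phi(x)=\max_{y\ge0}\big(g(y)-xy\big)+O\big(\log(1/x)\big).
\]

Put $y=x^{-\rho-1}v$ and $\eta_j=x^{(\rho+1)(\alpha-\beta_j)}$. Then
\[
g(y)-xy=x^{-\rho}\Big(Cv^\alpha-v+\sum_jc_j\eta_jv^{\beta_j}\Big).
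\]
The function $Cv^\alpha-v$ has a unique maximum, which is nondegenerate. By the
implicit function theorem, the maximum of the bracket is an analytic function of
the $\eta_j$ near the origin. Truncating its Taylor series expresses $\Phi(x)$ as
a finite linear combination of real powers of $x$, with error $O(\log(1/x))$.

Since $\Phi$ decays exponentially at infinity, its Mellin transform therefore
continues meromorphically to $\Re s>0$. For $\Re s>\rho$ this transform is
\[
\int_0^\infty\Phi(x)x^{s-1}\,dx=D(s)\int_0^\infty\varphi(u)u^{s-1}\,du.
\]
By Lemma~\ref{sector}, the last integral is holomorphic for $\Re s>1/2$, and it is
positive for real $s$. So $D$ continues meromorphically to $\Re s>1/2$, and the
quotient in \eqref{D} represents it for $\Re s>1$.

On the other hand, $P(p)=1$ and Lemma~\ref{primitive} give
$L(s)=\log\frac1{s-1}+O(1)$ as $s\to1^+$. Thus
\[
D(s)\sim-\frac1{3\log\frac1{s-1}}\qquad(s\to1^+),
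\]
which is impossible for a function meromorphic at $s=1$.
\end{proof}

\begin{remark}
Inserting the values of $P(q)$ for small $q$ into $E(\rho)=1$ suggests that
$\alpha\approx0.606$. This decimal is only a numerical estimate. The bounds proved
here are $3/5<\alpha<2/3$.
\end{remark}

\begin{remark}
The proof of \eqref{count}, applied to \eqref{T}, also counts the transitive
groups:
\[
\sum_{m\le u}t(m)\sim\frac{1+2^{-\rho}}{\rho\,|E'(\rho)|}\,u^\rho.
\]
Moreover, \eqref{boot} shows that $t(n)\le n^2$ for every $n$.
\end{remark}

\end{document}
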